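# Sharp bounds on the efficiency at maximum power of a microscopic lattice heat engine

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hopping heat engine of Asfaw and Bekele with an arbitrary period and an arbitrary arrangement of hot and cold sites, and maximize its power over the whole potential and the load. When all bonds have the same attempt rate, we prove that the efficiency at maximum power lies between $\eta_C/2$ and $\eta_C/(2-\eta_C)$, where $\eta_C$ is the Carnot efficiency. Neither linear response nor low dissipation is assumed. Long periods approach every value in this interval, and equal hot and cold lengths give the Curzon-Ahlborn value. When the attempt rates differ, both bounds fail. The sharp limits are then $\eta_C/(1+\kappa)$ and $\eta_C$, where $\kappa$ is an explicitly defined constant with $0.490<1/(1+\kappa)<0.493$. Three nondegenerate sites suffice to approach the Carnot efficiency at maximum power, and we find how fast they can do so. For a uniform attempt rate we also obtain sharp bounds on the optimized efficiency and on the optimized coefficient of performance of the refrigerator.

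## I. Introduction

A particle in a periodic potential can lift a load if the temperature varies along its path [1]. Such an engine delivers no power when it runs reversibly. Its efficiency at maximum power, $\eta_{MP}$, is therefore a more useful measure of its performance than the Carnot efficiency $\eta_C=1-T_c/T_h$.

Asfaw and Bekele [2], adapting a model of Jarzynski and Mazonka [3], solved a lattice version of this engine with three sites per period. They obtained $\eta_{MP}$ numerically, by varying the height of a sawtooth potential at one fixed load, and compared it with the Curzon-Ahlborn value $\eta_{CA}=1-\sqrt{T_c/T_h}$ [4].

Since then $\eta_{MP}$ has been found for tightly coupled engines near equilibrium [5] and for Feynman's ratchet [6]. The range from $\eta_C/2$ to $\eta_C/(2-\eta_C)$ has been derived for cycles whose dissipation is inversely proportional to their duration [7], and for engines with linear flux-force relations [8]. It can be exceeded, up to $\eta_C$, if the number of states of the working substance diverges [9]. For the three-site engine, Taye [10] recently gave the exact stationarity equations in the load and in the barrier height. Berger, Schmiedl and Seifert [11] optimized the whole potential of the continuous ratchet. They found that the current diverges for a two-temperature profile, and left the efficiency at maximum power as an open question.

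In this work we determine the sharp limits of $\eta_{MP}$ for the fully optimized lattice engine, at every temperature ratio. The hopping dynamics is nonlinear and does not satisfy the assumptions of Refs. [7,8], so a different argument is needed.

In section II we define the model and derive the conditions that hold at maximum power. Section III treats a uniform attempt rate, as in Ref. [2], and section IV treats arbitrary attempt rates. In section V we carry the bounds over to the optimized heat engine and the optimized refrigerator. Section VI contains our conclusions.

## II. The model at maximum power

Consider a lattice of spacing $d$ and period $N\ge3$. Site $i$ has potential $U_i$ and temperature $T_i\in\{T_c,T_h\}$, and both temperatures occur. We set $k_B=1$ and $\Delta T=T_h-T_c>0$. Indices are taken modulo $N$, and sums run over one period.

Bond $i$ joins sites $i$ and $i+1$. Under a load $f$, the energy rises across it by $E_i=U_{i+1}-U_i+fd$. Jumps across this bond are attempted at the rate $k_i$ and accepted by the Metropolis rule, so the jump rates are

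$$
w_{i\to i+1}=k_i\min(1,e^{-E_i/T_i}),\qquad w_{i+1\to i}=k_i\min(1,e^{E_i/T_{i+1}}). \tag{1}
$$

The engine of Ref. [2] has $N=3$, one hot site and $k_i=\Gamma/2$. As in that work, a jump exchanges heat with the bath of the lower of its two sites. Heat transfer through kinetic energy [12] is not part of the model.

We call bond $i$ uphill, flat or downhill when $E_i$ is positive, zero or negative. Its temperature is $t_i=T_i$ if it is uphill and $t_i=T_{i+1}$ if it is downhill. A flat bond exchanges no heat, and we are free to choose its $t_i>0$. With $x_i=E_i/t_i$, the steady state probabilities $p_i$ and current $J$ satisfy

$$
J=k_i\left[p_i\min(1,e^{-x_i})-p_{i+1}\min(1,e^{x_i})\right]. \tag{2}
$$

The logarithm of the ratio of the two one-way fluxes in Eq. (2) is

$$
\sigma_i=\ln(p_i/p_{i+1})-x_i , \tag{3}
$$

and it has the sign of $J$.

In one net cycle the particle takes the heat $Q_h$ from the hot bath, where $Q_h$ is the sum of $E_i$ over the hot bonds. It does the work $W=\sum E_i=Nfd$ and gives $Q_c=Q_h-W$ to the cold bath. The entropy produced is $\sigma=\sum\sigma_i=-\sum x_i=Q_c/T_c-Q_h/T_h$. Hence

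$$
W=\eta_CQ_h-T_c\sigma , \tag{4}
$$

and the efficiency is

$$
\eta=\frac{W}{Q_h}=\frac{\eta_C}{1+T_c/\Theta},\qquad \Theta=\frac W\sigma . \tag{5}
$$

The values $\Theta=T_c$, $\sqrt{T_cT_h}$ and $T_h$ correspond to $\eta=\eta_C/2$, $\eta_{CA}$ and $\eta_C/(2-\eta_C)$, respectively.

We fix the $T_i$ and $k_i$, and maximize the power $P=JW$ over all potentials and loads with $J>0$. The other direction of motion is covered by reflecting the lattice. Since $\sum x_i<0$, at least one bond is downhill.

Following a device used for optimal protocols [13], let us take the distribution as the independent variable in place of the potential. Put $n_i=p_i/J$ and $\rho_i=1/k_i$. Equation (2) can be solved for $x_i$ if and only if $n_i>\rho_i$, and it gives

$$
x_i=\min\left\{\ln\frac{n_i}{n_{i+1}+\rho_i},\ \ln\frac{n_i-\rho_i}{n_{i+1}}\right\}. \tag{6}
$$

The sign of $x_i$ is that of $n_i-n_{i+1}-\rho_i$. The first entry applies to uphill bonds and the second to downhill bonds. Every choice of the $n_i>\rho_i$ thus defines a potential and a load, with $J=1/\sum n_i$. From Eqs. (3) and (6),

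$$
\sigma_i=\ln(1+\rho_i/m_i),\qquad m_i=\min(n_i-\rho_i,\ n_{i+1}). \tag{7}
$$

Summing $t_ix_i$ by parts, we also get

$$
W=P\sum n_i=\sum\delta_i\ln n_i-\sum t_i\sigma_i,\qquad \delta_i=t_i-t_{i-1}. \tag{8}
$$

Let us check that a positive maximum exists. Since $N\ge3$, there are two different bonds, one starting at a hot site and one ending at a cold site. Give them $x=1$ and $x=-1-\epsilon$, respectively, and keep the others flat. For small $\epsilon>0$ this yields $P>0$. On the other hand, $x_i<\ln(n_i/\rho_i)$, so $\limsup P\le0$ as $\sum n_i\to\infty$. If some $n_i\to\rho_i$ while $\sum n_i$ stays bounded, then $P\to-\infty$. The maximum is therefore attained.

We next find the conditions obeyed by any maximizer. On a bond that is not flat, define

$$
a_i=n_i\frac{\partial E_i}{\partial n_i},\qquad b_i=-n_{i+1}\frac{\partial E_i}{\partial n_{i+1}} .
$$

On a flat bond $E_i$ is not differentiable in general. Under a small change $n\to n+v$, with $u_i=v_i-v_{i+1}$, it changes to first order by $T_iu_i/n_i$ if $u_i\ge0$ and by $T_{i+1}u_i/n_{i+1}$ if $u_i\le0$.

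Hold $P$ at its maximum value. The first-order change of $W-P\sum n_i$ is then nonpositive for every $v$. It consists of these flat-bond terms and a linear form in $v$. The linear form must vanish whenever the $u_i$ of all flat bonds vanish, so it can be written as $-\sum_{\rm flat}\gamma_iu_i$. These $u_i$ are independent, because not all bonds are flat. Varying them one at a time gives $T_i/n_i\le\gamma_i\le T_{i+1}/n_{i+1}$.

On flat bonds we set $a_i=\gamma_in_i$ and $b_i=\gamma_in_{i+1}$. For all $i$ we then have

$$
Pn_i=a_i-b_{i-1},\qquad a_i=b_ie^{\sigma_i}, \tag{9}
$$

together with

$$
\begin{cases}
a_i=T_i, & \text{uphill},\\
b_i=T_{i+1}, & \text{downhill},\\
a_i\ge T_i,\ \ b_i\le T_{i+1}, & \text{flat}.
\end{cases} \tag{10}
$$

In all three cases $a_i>b_i>0$, $a_i\ge T_c$ and $b_i\le T_h$. Summing Eq. (9) gives

$$
W=\sum(a_i-b_i),\qquad \sigma=\sum\ln(a_i/b_i). \tag{11}
$$

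The closed sequence $a_1,b_1,a_2,b_2,\dots$ can be viewed as an effective temperature that falls across each bond and rises at each site. Equation (11) shows that $\Theta$ is its harmonic mean over the falling parts.

## III. Uniform attempt rate

Let all $k_i$ equal $k$, and choose the unit of time so that $\rho_i=1$. Then $n_i>1$, and Eq. (7) gives $\sigma_i>1/n_i$.

Let us first bound $\Theta$ from below. Equations (7) and (9) give

$$
b_i=\frac{m_i}{m_i+1}\,b_{i-1}+\frac1{m_i+1}\,Pn_im_i , \tag{12}
$$

so $b_i$ is a weighted average of $b_{i-1}$ and $Pn_im_i$.

Suppose that some $b_i<T_c$, and take a maximal string of consecutive bonds $j,\dots,l$ with this property. By Eq. (10) none of them is downhill, so the string does not fill the period. Applying Eq. (12) to bonds $j$ and $l+1$ gives

$$
Pn_jm_j<T_c<Pn_{l+1}m_{l+1}.
$$

However, $n$ decreases across every bond that is not downhill. Thus $n_j>n_{l+1}$ and $m_j=n_{j+1}\ge n_{l+1}>m_{l+1}$, which is a contradiction. Hence all $b_i\ge T_c$, and

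$$
W=\sum b_i(e^{\sigma_i}-1)>T_c\sigma . \tag{13}
$$

The upper bound is harder, because some $a_i$ can exceed $T_h$. We call such bonds exceptional and denote their number by $M$. We will show that the rest of the period outweighs them. From here to Eq. (19) we set $T_h=1$, so that $T_c=1-\eta_C$.

We need a rough bound on the power. On an uphill bond put $s=1/(n_{i+1}+1)<1/2$. Then $x_i=\ln(n_is)$ and $\sigma_i>s$. Using $\ln z\le z/e$ and $e^{-z}\le1/(1+z)$, we find

$$
\eta_Cx_i-T_c\sigma_i\le\eta_C\ln\!\left(n_ise^{-T_cs/\eta_C}\right)\le\frac{\eta_Cn_i}{e}\,\frac{s}{1+T_cs/\eta_C}\le\frac{\eta_C^2\,n_i}{e(1+\eta_C)} .
$$

By Eq. (4), $W$ is at most the sum of the left side over the uphill bonds. Therefore

$$
P\le\frac{\eta_C^2}{e(1+\eta_C)} . \tag{14}
$$

An exceptional bond cannot be uphill, by Eq. (10). Let us show that it cannot run downhill onto a cold site either. If bond $i$ did so, then $a_i=T_cn_i/(n_i-1)>1$, and so $n_i<1/\eta_C$. Equation (14) would then give $2Pn_i(n_i+1)<1$. Since $m_{i-1}\le n_i$, Eq. (9) implies

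$$
a_{i-1}\ge(a_i-Pn_i)\left(1+\frac1{n_i}\right)>1+\frac1{n_i}-P(n_i+1)>1 .
$$

Bond $i-1$ is then not uphill, so $n_{i-1}\le n_i+1$. It follows that

$$
b_{i-2}=a_{i-1}-Pn_{i-1}>1+\frac1{n_i}-2P(n_i+1)>1,
$$

which contradicts $b_{i-2}\le T_h$.

We now choose $t_i=\min(a_i,1)$ on flat bonds. Then $b_i\le t_i\le a_i$ and $t_i\le1$ on every bond, and $t_i=1$ on every exceptional bond. Define

$$
\Phi(s)=\int_{\min(s,1)}^1\frac{1-u}{u}\,du .
$$

By Eq. (11),

$$
\sigma-W=G-\sum_{a_i>1}(a_i-1-\ln a_i),\qquad G=\sum\left[\Phi(b_i)-\Phi(a_i)\right].
$$

On an exceptional bond $a_i-1\le a_i-b_{i-1}=Pn_i$ and $1-1/a_i\le1-b_i/a_i=1/n_i$. Hence $a_i-1-\ln a_i\le(a_i-1)(1-1/a_i)\le P$, and

$$
\sigma-W\ge G-MP . \tag{15}
$$

Along the closed sequence $a_1,t_1,b_1,a_2,t_2,b_2,\dots$, the total increase of $\Phi$ is $G$, so its total variation is $2G$. Keeping only the $t_i$ cannot increase the variation. For $t\le t'\le1$, the inequality $\ln(t'/t)\ge2(t'-t)/(t'+t)$ gives

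$$
\Phi(t)-\Phi(t')\ge\int_t^{t'}\frac{t'-u}{u}\,du\ge\frac{(t'-t)^2}{t'+t}.
$$

We conclude that

$$
2G\ge\sum\frac{\delta_i^2}{t_i+t_{i-1}} . \tag{16}
$$

To compare this with $MP$, put $q=\sqrt P$ and $y_i=\ln(qn_i)$. We multiply Eq. (8) by $q$ and use $\sigma_i>1/n_i$ and $\sum\delta_i=0$. This gives

$$
0>\sum\left[P(e^{y_i}+t_ie^{-y_i})-q\delta_iy_i\right]. \tag{17}
$$

Adding Eqs. (16) and (17), we obtain

$$
2G>\sum B_i,\qquad B_i=P(e^{y_i}+t_ie^{-y_i})-q\delta_iy_i+\frac{\delta_i^2}{t_i+t_{i-1}} . \tag{18}
$$

The last term of $B_i$ is at least $\delta_i^2/2$. If $t_i=1$, then $e^y+e^{-y}\ge2+y^2$ and $Py_i^2-q\delta_iy_i\ge-\delta_i^2/4$ show that $B_i\ge2P$. For the other bonds we only need $B_i\ge0$. This is clear when $\delta_iy_i\le0$, which leaves three cases.

1. If $\delta_i,y_i>0$, then $e^{y_i}\ge y_i^2/2$ gives $B_i\ge(qy_i-\delta_i)^2/2$.
2. If $\delta_i,y_i<0$ and $|\delta_i|\le2t_i$, then $t_i+t_{i-1}\le4t_i$. With $e^{-y_i}\ge y_i^2$ we get $B_i\ge(2t_iqy_i-\delta_i)^2/(4t_i)$.
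3. If $\delta_i,y_i<0$ and $|\delta_i|>2t_i$, the last term of $B_i$ exceeds $|\delta_i|/2$. Since $n_i>1$, we have $q|y_i|<q\ln(1/q)\le1/e$, and so $B_i>0$.

Thus $G>MP$, and Eq. (15) gives

$$
W<T_h\sigma . \tag{19}
$$

Equations (5), (13) and (19) yield our first main result,

$$
\boxed{\ \frac{\eta_C}{2}<\eta_{MP}<\frac{\eta_C}{2-\eta_C}\ } \tag{20}
$$

for every period, every arrangement of the baths and all $T_h>T_c>0$.

Let us now show that Eq. (20) cannot be improved. Take one hot stretch and one cold stretch per period. Let $N\to\infty$ at fixed temperatures, with the fraction of hot sites tending to $\phi\in[0,1]$. This time we choose $t_i=T_i$ on flat bonds. When $W>0$, the sequence $t_i$ steps up at one site and down at one site. Calling the values of $n$ at these sites $n_+$ and $n_-$, we can write Eq. (8) as

$$
W+\sum t_i\sigma_i=\Delta T\ln(n_+/n_-). \tag{21}
$$

Put $S=\sum\sqrt{T_i}$ and $q_0=\Delta T\ln N/S$. We first try a potential with a well at one interface and a peak at the other, which is the shape found in Ref. [11]. We set $n_i=\sqrt{T_i}/q_0$ at all but three sites. The first hot site gets $N^2/\ln^2N$, and the cold site before it gets $N^2/\ln^2N+1$. A third site, adjacent to the other interface, gets $n=2$.

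For this trial, $\ln(n_+/n_-)\simeq2\ln N$, $\sum t_i\sigma_i\simeq q_0S$ and $\sum n_i\simeq S/q_0$, where $\simeq$ means that the ratio tends to one. Its power is therefore $\simeq q_0^2$.

The true maximum $P=q^2$ thus obeys $q\ge(1-o(1))q_0$. Equation (21) also gives $P\le\Delta T\ln(\sum n_i)/\sum n_i$. Together these force $\sum n_i\le N^2$ for large $N$. Using Eq. (21) again, with $n_i>1/\sigma_i$, we find

$$
2q_0S\ \ge\ W+\sum t_i\sigma_i\ \ge\ 2q\sum\sqrt{t_i}+\sum\frac{(q-\sqrt{t_i}\,\sigma_i)^2}{\sigma_i}. \tag{22}
$$

Since $t_i=T_i$ on all but at most two bonds, it follows that $q\simeq q_0$ and that the last sum is $o(\ln N)$. The first inequality also shows that $\sigma=O(\ln N)$. The Cauchy-Schwarz inequality then gives $\sum|q-\sqrt{t_i}\sigma_i|=o(\ln N)$.

Hence $\sigma\simeq q\sum T_i^{-1/2}$ and $\sum t_i\sigma_i\simeq qS$, and Eq. (22) leaves $W\simeq qS$. Restoring $k$, we obtain

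$$
P\simeq k\left[\frac{\Delta T}{\phi\sqrt{T_h}+(1-\phi)\sqrt{T_c}}\;\frac{\ln N}{N}\right]^2,\qquad
\Theta\to\frac{\phi\sqrt{T_h}+(1-\phi)\sqrt{T_c}}{\phi/\sqrt{T_h}+(1-\phi)/\sqrt{T_c}} . \tag{23}
$$

As $\phi$ goes from $0$ to $1$, the limit of $\Theta$ goes continuously from $T_c$ to $T_h$. Both bounds in Eq. (20) are therefore sharp at every temperature ratio. For $\phi=1/2$ the limit is $\sqrt{T_cT_h}$, so that $\eta_{MP}\to\eta_{CA}$.

In the continuum scaling $k\propto N^2$, the maximum power grows as $\ln^2N$. This is the lattice counterpart of the divergence found in Ref. [11]. Equation (23) shows that the efficiency nevertheless has a definite limit.

## IV. Non-uniform attempt rate

Let the $k_i$ now be arbitrary positive numbers. At maximum power define $z_i=a_i/(Pn_i)$, so that $z_i-1=b_{i-1}/(Pn_i)>0$. Equations (3), (9) and (11) give

$$
x_i=\ln\frac{z_{i+1}-1}{z_i},\qquad \sigma=\sum\ln\frac{z_i}{z_i-1} . \tag{24}
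$$

Cut the period at its downhill bonds into runs of sites. Within a run $z_{i+1}\ge z_i+1$. At every site $Pn_i\ge T_c/z_i$. At the first site of a run $b_{i-1}=T_i$, so there $Pn_i\ge T_c/(z_i-1)$.

These facts lead us to define, for real $r>1$ and integer $\ell\ge0$,

$$
F=\ln\frac{r+\ell}{r-1},\qquad D=\frac1{r-1}+\sum_{j=1}^{\ell}\frac1{r+j},\qquad \kappa=\sup_{r,\ell}\frac FD . \tag{25}
$$

Let us locate this constant. The choice $r=5$, $\ell=11$ gives $F=\ln4$ and $D=1.34739\ldots$, so $\kappa>1.0288$.

For an upper bound put $s=1/r$ and $w=\ell/(r+\ell)$. Then $F=-\ln(1-s)-\ln(1-w)$. The trapezoidal rule for the convex function $1/u$ gives $D\ge s/(1-s)-\ln(1-w)-sw/2$. Expanding in $s$ and dropping positive terms, we get

$$
26D-25F\ge s+13s^2+\tfrac{52}{3}s^3-\ln(1-w)-13sw .
$$

Put $v=13s$. If $v\le1$, the last two terms have a nonnegative sum. If $v>1$, their sum is at least $1+\ln v-v$, and it is enough to check that

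$$
1+\ln v\ge\frac{12v-v^2}{13}-\frac{4v^3}{507}.
$$

For $1\le v\le e$, the left side is at least $0.42+0.58v$ by concavity, and this exceeds $(12v-v^2)/13$. For $v\ge e$, the left side is at least $2$. Using $v^3\ge48v-128$, the right side is bounded by a quadratic whose maximum is below $1.98$. Hence $26D\ge25F$, and

$$
1.0288<\kappa\le1.04 . \tag{26}
$$

Now consider a run whose first site has $z=r$, and let $g(z)=\ln[z/(z-1)]-\kappa/z$. Since $z\ln[z/(z-1)]$ decreases with $z$, the function $\max(g,0)$ is nonincreasing. The $j$th later site of the run has $z\ge r+j$. The sum of $g$ over the later sites is therefore at most $\sum_{j=1}^{\ell}g(r+j)$ for some $\ell\ge0$. Consequently

$$
\sum_{\rm run}\left[\ln\frac{z_i}{z_i-1}-\frac{\kappa Pn_i}{T_c}\right]\le F-\kappa D\le0 .
$$

Adding the runs gives $T_c\sigma\le\kappa W$.

This inequality is strict. Since $Q_h>0$, some uphill bond starts at a hot site, where $Pn_i=T_h/z_i>T_c/z_i$. That site is not the first of its run, since otherwise $a_i=b_{i-1}$. With Eq. (5), we arrive at our second main result,

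$$
\boxed{\ \frac{\eta_C}{1+\kappa}<\eta_{MP}<\eta_C\ },\qquad 0.490<\frac1{1+\kappa}<0.493 . \tag{27}
$$

To show that both limits are sharp, we need a way to certify a global maximum. Let site 2 be the only hot site, as in Ref. [2]. We claim that a configuration $n$ with power $P$ is the unique maximizer if it satisfies Eqs. (9) and (10) with bond 2 uphill.

Any competitor $n'$ with positive power also has bond 2 uphill, since otherwise $Q_h'\le0$. On every other bond $T_i\le T_{i+1}$, and so $E_i'\le t_ix_i'$ for any $t_i\in[T_i,T_{i+1}]$. We use the $t_i$ of the configuration $n$, with $t_i=\max(T_i,b_i)$ on its flat bonds.

Both entries of Eq. (6) are concave in $(\ln n_i,\ln n_{i+1})$. If bond $i$ is not flat, $(a_i,-b_i)/t_i$ is the gradient at $n$ of the entry that applies. If it is flat, this vector is a weighted average of the two gradients, because $b_i\le t_i\le a_i$. In either case

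$$
E_i'\le t_ix_i'\le E_i+a_i\ln\frac{n_i'}{n_i}-b_i\ln\frac{n_{i+1}'}{n_{i+1}} .
$$

Summing and using Eq. (9), we get

$$
W'\le P\sum n_i\left(1+\ln\frac{n_i'}{n_i}\right)\le P\sum n_i' , \tag{28}
$$

with equality only for $n'=n$. This proves the claim.

We can now design engines backwards. Choose positive numbers with $a_i>b_i$ and $a_i>b_{i-1}$. Set $P=1$ and $n_i=a_i-b_{i-1}$, and read off $x_i$ from Eq. (24). Equation (2) then defines attempt rates, which are positive because $a_i>b_i$. The resulting engine is at its global maximum power provided that bond 2 is uphill, Eq. (10) holds, and

$$
\sum E_i=\sum n_i . \tag{29}
$$

Let us first take $N=3$. With $\bar T=(T_h+T_c)/2$, $A\ge2T_h$ and $0<\xi\le\bar T/3$, choose

$$
(a_1,b_1)=\left(A,\frac{AT_h}{2A-T_c}\right),\quad (a_2,b_2)=(T_h,\bar T),\quad (a_3,b_3)=(\bar T+\xi,T_c). \tag{30}
$$

Then $z_1=A/(A-T_c)<2$, $z_2=z_1+1$ and $z_3=1+\bar T/\xi$. The three bonds are flat, uphill and downhill, in this order, and Eq. (10) holds. For large $A$, uniformly in $\xi$,

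$$
\sum E_i=\Delta T\ln(1/\xi)-T_c\ln A+O(1),\qquad \sum n_i=A+O(1).
$$

By the intermediate value theorem Eq. (29) has a solution $\xi$, and it obeys $\Delta T\ln(1/\xi)\simeq A$. Equation (11) gives $W\simeq A$ and $\sigma\simeq\ln A$.

From Eq. (7), $\rho_1\simeq A$, while $\rho_2$ and $\rho_3$ are of order $\xi$. The ratio $R$ of the largest to the smallest attempt rate thus satisfies $\Delta T\ln R\simeq A$. Equation (5) now gives

$$
\eta_C-\eta_{MP}\simeq\frac{T_c}{T_h}\,\frac{\ln\ln R}{\ln R}\qquad(R\to\infty). \tag{31}
$$

A single slow bond therefore brings the three-site engine arbitrarily close to the Carnot efficiency at maximum power. In contrast with Ref. [9], the number of states stays fixed. The slow bond makes the current insensitive to the load, an effect known for isothermal motors [14]. The power is $P\simeq k_1\Delta T\ln R$. This is small on the scale set by the fast rates, so there is no conflict with the trade-off relation of Ref. [15].

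No engine with a fixed period and one hot stretch can improve on Eq. (31). To see this, choose units with $1\le\rho_i\le R$. At fixed $n$, each $E_i$ decreases with $\rho_i$. Comparing with the engine that has all $\rho_i=R$, we get $P\ge c/R$, where $c>0$ does not depend on the rates. Equation (21) then gives $W\le\Delta T\ln(RW/c)$, so $W\le(1+o(1))\Delta T\ln R$. Moreover, $W=\sum b_i(e^{\sigma_i}-1)\le T_h(e^\sigma-1)$. Hence

$$
\Theta\le\frac{W}{\ln(1+W/T_h)}\le(1+o(1))\,\frac{\Delta T\ln R}{\ln\ln R}.
$$

By Eq. (5), $\eta_C-\eta_{MP}$ is asymptotically at least the right side of Eq. (31).

Let us turn to the lower limit. Fix $A=2T_h$ in Eq. (30), and fix $r>1$, $\ell\ge1$ and a small $\epsilon>0$. After site 3, insert $L$ identical blocks of cold sites, labelled $j=0,\dots,\ell$ within each block. Give the bond leaving site $j$ the value

$$
a^{(j)}=\begin{cases}T_c\,r/(r-1),& j=0,\\ T_c,&0<j<\ell,\\ (1+\epsilon)T_c,&j=\ell.\end{cases}
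$$

Give the bond entering it the value $b=a^{(j)}[1-1/(r+j)]$, so that $z=r+j$ at this site. The bond entering site 1 keeps $b=T_c$.

Restrict $\xi$ to $\xi\le\bar T/\max(3,r)$. By Eq. (24), the bonds inside a block are flat, and they have $b<T_c\le a$. The bonds entering and leaving a block are downhill, with $a>b=T_c$. Thus Eq. (10) holds. Uniformly in $\xi$,

$$
\sum E_i=\Delta T\ln(1/\xi)-LT_cF+O(1),\qquad
\sum n_i=LT_c\left(D+\frac{\epsilon}{r+\ell}\right)+O(1),
$$

and $\sigma=LF+O(1)$. For large $L$, Eq. (29) again has a solution $\xi$. Letting $L\to\infty$ and then $\epsilon\to0$ gives $\Theta\to T_cD/F$, which can be made arbitrarily close to $T_c/\kappa$.

Both limits in Eq. (27) are therefore sharp at every temperature ratio. In particular, a fully optimized engine with no heat leak can fall below $\eta_C/2$, although never by as much as two percent of that value.

This small deficit depends on the hopping rule. Suppose instead that bond $i$ has a fixed bath $t_i\in\{T_c,T_h\}$ and the Glauber rates $k_i/(1+e^{\pm x_i})$. Equation (6) becomes $x_i=\ln[(n_i-\rho_i)/(n_{i+1}+\rho_i)]$. At a maximum of the power, Eqs. (9) and (24) hold with $a_i=t_in_i/(n_i-\rho_i)$ and $b_i=t_in_{i+1}/(n_{i+1}+\rho_i)$. It follows that $P(n_i+n_{i+1})=t_i[1/z_i+1/(z_{i+1}-1)]$, and so

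$$
W\ge\frac{T_c}{2}\sum\left(\frac1{z_i}+\frac1{z_i-1}\right)>T_c\sigma . \tag{32}
$$

With Glauber rates, $\eta_{MP}>\eta_C/2$ for all attempt rates.

## V. The model as an optimized heat engine and as an optimized refrigerator

We return to the Metropolis rule with a uniform attempt rate. Reference [2] also considered the efficiency $\eta_{OPT}$ at the maximum of $\dot\Omega=J(2W-\eta_CQ_h)$, a criterion due to Calvo Hernández *et al.* [16]. More generally, let us maximize $J(W-\theta Q_h)$ over the potential and the load, for $0\le\theta<\eta_C$.

By Eq. (2), the current depends only on the $x_i$. This objective is therefore the power of the same engine with $T_h$ replaced by $(1-\theta)T_h$. Equation (20) says that at maximum power $Q_c/Q_h$ lies between the harmonic and arithmetic means of $1$ and $T_c/T_h$. Applying it to the modified engine gives

$$
\frac{2(1-\theta)(1-\eta_C)}{2-\theta-\eta_C}<1-\eta<1-\frac{\theta+\eta_C}{2}. \tag{33}
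$$

For $\theta=\eta_C/2$ this becomes

$$
\frac34\,\eta_C<\eta_{OPT}<\frac{3-2\eta_C}{4-3\eta_C}\,\eta_C . \tag{34}
$$

Let us next run the model as a refrigerator. It then extracts the heat $-Q_c$ at the cost of the work $-W$. Its coefficient of performance is $\zeta=Q_c/W$, with the Carnot value $\zeta_C=T_c/\Delta T$.

For $0<\theta<\zeta_C$, consider the objective $J(\theta W-Q_c)$, which is the cooling power minus $\theta$ times the input power. It equals the power of an engine in which the cold sites have temperature $(1+\theta)T_c$ and the hot sites have the lower temperature $\theta T_h$. At its maximum, Eq. (20) places $1+1/\zeta$ between the harmonic and arithmetic means of $1+1/\theta$ and $1+1/\zeta_C$. The criterion of Ref. [16] corresponds to $\theta=\zeta_C/2$, for which

$$
\frac23\,\zeta_C<\zeta_{OPT}<\frac{3+2\zeta_C}{4+3\zeta_C}\,\zeta_C . \tag{35}
$$

By Eq. (23), all these bounds are sharp. The intervals (34) and (35) were found earlier for low-dissipation cycles [17]. Here they hold for the exact hopping dynamics at any period.

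## VI. Summary and conclusion

We have found the sharp limits of the efficiency at maximum power of the lattice heat engine when both its potential and its load are optimized. With a uniform attempt rate, the limits are $\eta_C/2$ and $\eta_C/(2-\eta_C)$. For long periods the fraction of hot sites selects the value between them, and the Curzon-Ahlborn efficiency belongs to equal hot and cold lengths. The same result bounds the optimized engine and the optimized refrigerator.

With arbitrary attempt rates, the limits widen to $\eta_C/(1+\kappa)\approx0.49\,\eta_C$ and $\eta_C$. The upper one is approached with only three sites. The validity of the low-dissipation interval for this engine is thus a property of its kinetics, and does not follow from tight coupling alone.

The proofs use the freedom to vary every site energy, so they do not apply to an optimization at fixed load or within a fixed shape of potential. They also use the fact that a single current flows through all bonds. Lattices with several cycles, and models that include the kinetic heat leak, remain to be studied.

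## References

[1] M. Büttiker, Z. Phys. B **68**, 161 (1987); R. Landauer, J. Stat. Phys. **53**, 233 (1988).

[2] M. Asfaw and M. Bekele, *Energetics of a simple microscopic heat engine*, Phys. Rev. E **72**, 056109 (2005).

[3] C. Jarzynski and O. Mazonka, Phys. Rev. E **59**, 6448 (1999).

[4] F. L. Curzon and B. Ahlborn, Am. J. Phys. **43**, 22 (1975).

[5] C. Van den Broeck, Phys. Rev. Lett. **95**, 190602 (2005); M. Esposito, K. Lindenberg and C. Van den Broeck, Phys. Rev. Lett. **102**, 130602 (2009).

[6] Z. C. Tu, J. Phys. A **41**, 312003 (2008).

[7] T. Schmiedl and U. Seifert, EPL **81**, 20003 (2008); M. Esposito, R. Kawai, K. Lindenberg and C. Van den Broeck, Phys. Rev. Lett. **105**, 150603 (2010).

[8] L. Chen and Z. Yan, J. Chem. Phys. **90**, 3740 (1989); S. Sheng and Z. C. Tu, arXiv:1309.2862.

[9] A. E. Allahverdyan, K. V. Hovhannisyan, A. V. Melkikh and S. G. Gevorkian, Phys. Rev. Lett. **111**, 050601 (2013); S. Liang, Y.-H. Ma, D. M. Busiello and P. De Los Rios, arXiv:2312.02323.

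[10] M. A. Taye, arXiv:2608.25638.

[11] F. Berger, T. Schmiedl and U. Seifert, Phys. Rev. E **79**, 031118 (2009), arXiv:0807.4644.

[12] I. Derényi and R. D. Astumian, Phys. Rev. E **59**, R6219 (1999); T. Hondou and K. Sekimoto, Phys. Rev. E **62**, 6021 (2000).

[13] T. Schmiedl and U. Seifert, Phys. Rev. Lett. **98**, 108301 (2007).

[14] U. Seifert, Phys. Rev. Lett. **106**, 020601 (2011); C. Van den Broeck, N. Kumar and K. Lindenberg, Phys. Rev. Lett. **108**, 210602 (2012).

[15] N. Shiraishi, K. Saito and H. Tasaki, Phys. Rev. Lett. **117**, 190601 (2016).

[16] A. Calvo Hernández, A. Medina, J. M. M. Roco, J. A. White and S. Velasco, Phys. Rev. E **63**, 037102 (2001).

[17] C. de Tomás, J. M. M. Roco, A. Calvo Hernández, Y. Wang and Z. C. Tu, Phys. Rev. E **87**, 012105 (2013).
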